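# A short proof of the parabolic induction theorem for quasi-integrable modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yousofzadeh proved that a quasi-integrable simple finite weight module of nonzero level over a twisted affine Lie superalgebra is parabolically induced from a cuspidal module over a finite-dimensional Levi subalgebra with only real roots. We give a short proof from the root data, using one $\mathfrak{sl}_2$ identity, Farkas' lemma and the PBW theorem. It treats all types at once, needs only one parabolic induction, and does not use the level.

## 1. Statement and previous work

### Setting

We work over $\mathbb C$. Let $\mathfrak L$ be a twisted affine Lie superalgebra of type
$$A(2k,2\ell-1)^{(2)},\qquad A(2k-1,2\ell-1)^{(2)},\qquad A(2k,2\ell)^{(4)}\qquad\text{or}\qquad D(k+1,\ell)^{(2)},$$
where $k,\ell\ge1$, and $(k,\ell)\ne(1,1)$ in the second type. Write $\mathfrak L=\bigoplus_{\alpha\in R}\mathfrak L^\alpha$, where $\mathfrak L^0=\mathfrak h$ is the standard Cartan subalgebra.

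The nondegenerate even invariant form of $\mathfrak L$ identifies $\alpha\in\mathfrak h^*$ with an element $h_\alpha\in\mathfrak h$. The space $E=\operatorname{span}_{\mathbb Q}R$ has an orthogonal basis $\delta,\epsilon_1,\dots,\epsilon_k,\delta_1,\dots,\delta_\ell$ with
$$(\delta,\delta)=0,\qquad(\epsilon_i,\epsilon_i)=1,\qquad(\delta_j,\delta_j)=-1.$$
Put
$$E_1=\mathbb Q\delta+\sum_j\mathbb Q\delta_j,\qquad E_2=\mathbb Q\delta+\sum_i\mathbb Q\epsilon_i,\qquad S(i)=R\cap E_i .$$
These are the sets $S(1),S(2)$ of [Y2]. A root $\alpha$ is *real* if $(\alpha,\alpha)\neq0$. We use the following standard root data ([vdL]; see the tables in [Y2, §3]).

* **(R1)** Root spaces are finite-dimensional. If $\alpha\in R\setminus\mathbb Z\delta$, then $\dim\mathfrak L^\alpha=1$ and $[\mathfrak L^\alpha,\mathfrak L^{-\alpha}]=\mathbb Ch_\alpha$.
* **(R2)** $R$ is the union of finitely many *strings* $R\cap(\alpha+\mathbb Z\delta)$.
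* **(R3)** The real roots are the elements of the two nonempty sets $S(i)\setminus\mathbb Z\delta$. The other roots outside $\mathbb Z\delta$ are called *nonsingular*. They are odd, and their doubles are not roots.

If $\alpha$ is an odd real root and $0\neq x\in\mathfrak L^\alpha$, then $[x,x]$ spans $\mathfrak L^{2\alpha}$, and $2\alpha$ is an even real root. Indeed, for $y\in\mathfrak L^{-\alpha}$ with $[y,x]=h_\alpha$ we have $[y,[x,x]]=2(\alpha,\alpha)x\ne0$.

Throughout, $M=\bigoplus_{\lambda\in\mathfrak h^*} M^\lambda$ is a simple *finite weight* $\mathfrak L$-module, meaning that all $M^\lambda$ are finite-dimensional. Let $X$ be its set of weights. Its *level* is $(\lambda,\delta)$ for any $\lambda\in X$. Let $R^{in}$ (respectively $R^{ln}$) be the set of real roots whose nonzero root vectors act injectively (respectively locally nilpotently) on $M$.

Let $\{r,t\}=\{1,2\}$. Following [Y2, Definition 4.1], $M$ is *$t$-quasi-integrable* if

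* all real roots of $S(t)$ lie in $R^{ln}$, and
* $S(r)$ is *hybrid*: no string of real roots of $S(r)$ is contained in $R^{ln}$ or in $R^{in}$.

A subset $P\subseteq R$ is *parabolic* if $R=P\cup-P$ and $(P+P)\cap R\subseteq P$. Let $\mathfrak L_P^\circ$, $\mathfrak L_P^+$ and $\mathfrak L_P^-$ be the sums of the root spaces over $P\cap-P$, $P\setminus-P$ and $-P\setminus P$. Extend a simple $\mathfrak L_P^\circ$-module $\Omega$ to $\mathfrak p=\mathfrak L^\circ_P\oplus\mathfrak L^+_P$ by $\mathfrak L_P^+\Omega=0$. If $U(\mathfrak L)\otimes_{U(\mathfrak p)}\Omega$ has a unique maximal submodule meeting $\Omega$ trivially, the quotient is denoted $\operatorname{Ind}_P(\Omega)$.

The same definitions apply with $\mathfrak L_P^\circ$ in place of $\mathfrak L$. A simple finite weight module is *cuspidal* if it is not induced in this way from a proper parabolic subset.

A real linear functional $f$ on $\operatorname{span}_{\mathbb R}R$ gives a *triangular decomposition* $R=R^+\cup R^\circ\cup R^-$ according to its sign. The set $P=R^+\cup R^\circ$ is then parabolic, and we write $\mathfrak L^\pm,\mathfrak L^\circ$ for $\mathfrak L_P^\pm,\mathfrak L_P^\circ$.

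### Results

**Theorem A.** *Let $M$ be $t$-quasi-integrable. There is a triangular decomposition $R=R^+\cup R^\circ\cup R^-$ such that, with $P=R^+\cup R^\circ$:*

1. *$\delta\notin R^\circ$ and $R^\circ\subseteq S(r)$;*
2. *$M\simeq\operatorname{Ind}_P(\Omega)$ for a cuspidal $\mathfrak L_P^\circ$-module $\Omega$;*
3. *$\mathfrak L_P^\circ$ is the direct sum of a finite-dimensional reductive Lie algebra and finitely many simple Lie superalgebras of types $B(0,p)$.*

This contains the main theorem of [Y2, Theorem 4.8]. That theorem assumes nonzero level and allows a second triangular decomposition $R^\circ=R^{\circ,+}\cup R^{\circ,\circ}\cup R^{\circ,-}$, with $R^{\circ,\circ}\subseteq S(r)$ and $P=R^+\cup R^{\circ,+}\cup R^{\circ,\circ}$. To recover it, take the second functional to be zero.

We deduce Theorem A from a statement with a much weaker hypothesis. Let $K\subseteq E$ be the cone of nonnegative rational combinations of elements of $R^{in}$.

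**Theorem B.** *Suppose that some string meets both $R^{in}$ and $R^{ln}$. Then there are a triangular decomposition with $\delta\notin R^\circ$ and $R^\circ\subseteq K$, and a simple $\mathfrak L^\circ$-submodule $\Omega\subseteq M$, such that $M\simeq\operatorname{Ind}_{R^+\cup R^\circ}(\Omega)$.*

### Previous work and what is new

For finite-dimensional reductive Lie algebras, the reduction to cuspidal modules is due to Fernando [F] and Futorny. Dimitrov, Mathieu and Penkov [DMP] extended it to finite-dimensional Lie superalgebras. For affine Lie algebras see [DG].

For twisted affine Lie superalgebras, Yousofzadeh treated modules with all real strings hybrid in [Y1], and quasi-integrable modules of nonzero level in [Y2]. Level-zero analogues, over a class of subalgebras of $\mathfrak L$, are treated in [DKY] by three successive inductions. The 2026 overview in [Y3, §1] still lists the hybrid and quasi-integrable cases separately.

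The only earlier proof of the theorem that I know is the one in [Y2]. It imports from [Y1] the structure theory of hybrid strings and several results on extremal weights, and it uses the description of parabolic sets of affine roots in [DFG]. It then distinguishes cases by the sign of the level, and treats $A(2k-1,2\ell-1)^{(2)}$ by a separate argument with three subcases. It ends with a minimal-counterexample argument and a second induction supplied by [DMP].

The present proof uses none of these steps. It rests on three observations.

1. One string meeting both $R^{in}$ and $R^{ln}$ bounds the weights on *every* line $\lambda+\mathbb Z\delta$, always on the same side. This deals with real, imaginary and nonsingular roots together.
2. Consequently $K$ becomes finitely generated after one of $\pm\delta$ is adjoined. A generic supporting functional then gives the final Levi subalgebra directly.
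3. By PBW, each weight vector generates a finite-dimensional $\mathfrak L^+$-module.

Some ingredients are classical. Lemma 1 is the usual "shadow" property (see [F], [DMP] and [Y1, Proposition 4.4]), and our bounded directions are a variant of the set $\mathfrak B_M$ of [Y1, Y2]. Reading a parabolic subalgebra off the cone of injective roots is an idea from the finite-dimensional theory in [DMP]. Step 4 below is standard. We prove all of these here.

Apart from the root data and basic Lie theory, we quote only Farkas' lemma and Kac's list of basic classical Lie superalgebras. The latter serves only to name the summands in Theorem A(3).

## 2. Bounded directions

Call $\gamma\in E$ *bounded* if, for every $\lambda\in\mathfrak h^*$, we have $\lambda+n\gamma\notin X$ for all sufficiently large integers $n$. Here $\lambda$ need not be a weight. Since $X+\alpha\subseteq X$ for $\alpha\in R^{in}$, we have three rules.

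* **(B1)** For an integer $m\geq1$, $\gamma$ is bounded if and only if $m\gamma$ is. To see this, split $n$ into residue classes modulo $m$.
* **(B2)** If $\gamma$ is bounded and $\alpha\in R^{in}$, then $\gamma-\alpha$ is bounded. Indeed, $\lambda+n(\gamma-\alpha)\in X$ implies $\lambda+n\gamma\in X$ for $n\geq 0$.
* **(B3)** No $\gamma\in K$ is bounded. Indeed, $X\ne\emptyset$ and $X+m\gamma\subseteq X$ for some integer $m\geq1$.

**Lemma 1.** *Each real root lies in exactly one of $R^{in}$ and $R^{ln}$. The roots in $R^{ln}$ are bounded.*

*Proof.* Let $\alpha$ be real and $0\ne x\in\mathfrak L^\alpha$. If $\alpha$ is odd, then $x^2=\frac12[x,x]$ spans $\mathfrak L^{2\alpha}$, so by (B1) we may replace $\alpha$ by $2\alpha$. Thus assume that $\alpha$ is even, and complete $x$ to an $\mathfrak{sl}_2$-triple $(x,h,y)$ with $h\in\mathfrak h$ and $y\in\mathfrak L^{-\alpha}$.

By (R2), $\operatorname{ad}x$ is nilpotent. Hence the vectors of $M$ killed by a power of $x$ form a submodule. This submodule is $0$ or $M$, which proves the first claim.

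Now let $\alpha\in R^{ln}$, and suppose that $\lambda+n\alpha\in X$ for infinitely many $n\ge0$. After shifting $\lambda$ by a multiple of $\alpha$, we may assume that $b=\lambda(h)$ has nonnegative real part. Applying powers of $x$, we obtain, for infinitely many $n\geq0$, a nonzero $v_n\in M^{\lambda+n\alpha}$ with $xv_n=0$. Then
$$xy^jv_n=j(b+2n-j+1)\,y^{j-1}v_n\qquad(j\ge1).$$
The cases $1\le j\le n$ show that $y^nv_n\in M^\lambda$ is nonzero. The case $j=n+1$ shows that it is an eigenvector of $xy$ with eigenvalue $(n+1)(b+n)$. So $xy$ has infinitely many eigenvalues on the finite-dimensional space $M^\lambda$, a contradiction. ∎

## 3. Proof of Theorem B

### Step 1. One of $\pm\delta$ is bounded

Take $\alpha\in R^{in}$ and $\beta\in R^{ln}$ in the same string. By Lemma 1 and (B2), $\beta-\alpha$ is bounded. It is a nonzero integer multiple of $\delta$. By (B1), some $\eta\in\{\delta,-\delta\}$ is therefore bounded.

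### Step 2. The functional

We construct a real linear functional $f$ such that
$$f(\eta)>0,\qquad f\le0\ \text{ on }R^{in},\qquad E\cap\ker f\subseteq K. \tag{1}$$

Let $C=K+\mathbb Q_{\ge0}(-\eta)$. Then $\eta\notin C$. Otherwise $(1+a)\eta\in K$ for some rational $a\geq0$, so $\eta\in K$, contrary to (B3).

The cone $C$ is finitely generated. To see this, fix $\lambda\in X$. Since $\lambda+R^{in}\subseteq X$ and $\eta$ is bounded, each string meeting $R^{in}$ has a last element of $R^{in}$ in the direction $\eta$. There are finitely many of these last elements by (R2), and together with $-\eta$ they generate $C$.

Let $C^*$ be the set of linear functionals $E\to\mathbb Q$ that are nonpositive on $C$. For a finitely generated cone, Farkas' lemma [S, Chapter 7] states that
$$C=\{\gamma\in E: g(\gamma)\le0\text{ for all }g\in C^*\}.$$
Choose $g_1,\dots,g_m\in C^*$ spanning $\operatorname{span}_{\mathbb Q}C^*$, and positive real numbers $\theta_1,\dots,\theta_m$ that are linearly independent over $\mathbb Q$. Put $f=\sum_i\theta_ig_i$, extended linearly to $\operatorname{span}_{\mathbb R}R$.

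Clearly $f\le0$ on $C$. If $\gamma\in E$ and $f(\gamma)=0$, then all $g_i(\gamma)$ vanish, so $\gamma\in C$ by Farkas' lemma. Since $-\eta\in C$ and $\eta\notin C$, it follows that $f(\eta)>0$.

Finally, write $\gamma\in E\cap\ker f$ as $\sigma-a\eta$ with $\sigma\in K$ and $a\ge0$. Then $af(\eta)=f(\sigma)\le0$, so $a=0$ and $\gamma\in K$. This proves (1).

From now on we use the triangular decomposition given by $f$. By (1), $\delta\notin R^\circ$ and $R^\circ\subseteq K$.

### Step 3. A vector killed by $\mathfrak L^+$

Choose a basis $x_1,x_2,\dots$ of $\mathfrak L^+$ consisting of homogeneous root vectors. Each $x_i$ acts locally nilpotently on $M$. Indeed, let $\gamma\in R^+$ be its root.

* If $\gamma$ is real, then $\gamma\notin R^{in}$ by (1), so $\gamma\in R^{ln}$.
* If $\gamma\in\mathbb Z\delta$, then $\gamma$ is a positive multiple of $\eta$, so it is bounded.
* If $\gamma$ is nonsingular, then $x_i^2=\frac12[x_i,x_i]=0$ by (R3).

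Fix a nonzero homogeneous weight vector $v\in M^\lambda$. In each string, only finitely many roots $\gamma$ satisfy both $f(\gamma)>0$ and $\lambda+\gamma\in X$. This is because the first condition fails far out in the direction $-\eta$, and the second fails far out in the direction $\eta$. By (R1) and (R2), there is therefore an $s$ with $x_iv=0$ for all $i>s$.

By PBW, $U(\mathfrak L^+)$ is spanned by the monomials $x_{i_1}\cdots x_{i_p}$ with $i_1\le\dots\le i_p$. Those with $i_p>s$ kill $v$. Hence
$$U(\mathfrak L^+)v=\mathbb C[x_1]\,\mathbb C[x_2]\cdots\mathbb C[x_s]\,v.$$
This space is finite-dimensional, since each $x_i$ is locally nilpotent.

Choose in it a nonzero homogeneous vector $w$ of weight $\mu$ with $f(\mu-\lambda)$ maximal. Then $\mathfrak L^+w=0$.

### Step 4. Induction

Put $\Omega=U(\mathfrak L^\circ)w$. It is killed by $\mathfrak L^+$, because $[\mathfrak L^\circ,\mathfrak L^+]\subseteq\mathfrak L^+$. Give vectors of weight $\mu+\gamma$, for $\gamma\in E$, the degree $f(\gamma)$. Thus $\Omega$ lies in degree $0$.

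Let $\Omega'\subseteq\Omega$ be a nonzero $\mathfrak L^\circ$-submodule. Simplicity of $M$ and PBW give $M=U(\mathfrak L^-)\Omega'$. The degree $0$ part of $M$ is therefore $\Omega'$, so $\Omega'=\Omega$. Hence $\Omega$ is simple.

The module $I=U(\mathfrak L)\otimes_{U(\mathfrak p)}\Omega$ is the direct sum of $\Omega$ and its part $I_{<0}$ of negative degree. A proper submodule of $I$ meets $\Omega$ trivially, since $\Omega$ is simple and generates $I$. Being the sum of its weight spaces, such a submodule lies in $I_{<0}$.

So $I$ has a unique maximal submodule, and it meets $\Omega$ trivially. It is the kernel of the natural surjection $I\to M$. Thus $M\simeq\operatorname{Ind}_{R^+\cup R^\circ}(\Omega)$. ∎

## 4. Proof of Theorem A

Since $S(r)$ is hybrid, Lemma 1 shows that each of its real strings meets both $R^{in}$ and $R^{ln}$. So Theorem B applies. Let $f$ and $\Omega$ be the functional and the module it provides.

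**(1)** All real roots of $S(t)$ lie in $R^{ln}$, so $R^{in}\subseteq E_r$ by (R3). Hence
$$R^\circ\subseteq R\cap K\subseteq R\cap E_r=S(r).$$

**(2)** Since $f(\delta)\ne0$, the set $R^\circ$ meets each string at most once. So $\Phi=R^\circ\setminus\{0\}$ is a finite subset of $S(r)\setminus\mathbb Z\delta$, and it consists of real roots. As $\Phi\subseteq K$, Lemma 1 and (B3) give $\Phi\subseteq R^{in}$.

Suppose that $\Omega\simeq\operatorname{Ind}_{P'}(\Omega')$ for a proper parabolic subset $P'$ of $R^\circ$. Then there is a root $\alpha\in P'\setminus-P'$, and $\mathfrak L^\alpha$ kills the copy of $\Omega'$ in $\Omega\subseteq M$. This contradicts $\alpha\in R^{in}$. Hence $\Omega$ is cuspidal.

**(3)** The form on $E_r$ is semidefinite with radical $\mathbb Q\delta$. It is therefore definite on $\operatorname{span}_{\mathbb Q}\Phi\subseteq E_r\cap\ker f$. Split $\Phi$ into its connected components $\Phi_i$ under non-orthogonality, and put
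$$\mathfrak h_i=\sum_{\alpha\in\Phi_i}\mathbb Ch_\alpha,\qquad \mathfrak s_i=\mathfrak h_i\oplus\bigoplus_{\alpha\in\Phi_i}\mathfrak L^\alpha,\qquad \mathfrak z=\{h\in\mathfrak h:\alpha(h)=0\text{ for all }\alpha\in\Phi\}.$$
By definiteness, $\mathfrak h=\mathfrak z\oplus\bigoplus_i\mathfrak h_i$, and the form is nondegenerate on each $\mathfrak h_i$ and each $\mathfrak s_i$.

A sum of two roots from different components is not a root, since it would lie in $\Phi$ and connect them. It follows that $\mathfrak L^\circ=\mathfrak z\oplus\bigoplus_i\mathfrak s_i$ is a direct sum of ideals, with $\mathfrak z$ central.

Each $\mathfrak s_i$ is simple. Indeed, a nonzero ideal of $\mathfrak s_i$ is $\mathfrak h$-stable, and no nonzero element of $\mathfrak h_i$ is killed by all of $\Phi_i$. So the ideal contains some $\mathfrak L^\alpha$ with $\alpha\in\Phi_i$. It then contains $h_\alpha$, and hence $\mathfrak L^\beta$ for every $\beta\in\Phi_i$ with $(\alpha,\beta)\ne0$. By connectedness it is all of $\mathfrak s_i$.

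Since $\alpha$ or $2\alpha$ is an even root for every $\alpha\in\Phi_i$, the elements $h_\alpha$ with $\alpha$ even span $\mathfrak h_i$. The same argument, applied to the even roots, thus shows that the even part of $\mathfrak s_i$ is semisimple. So $\mathfrak s_i$ is either a simple Lie algebra or a basic classical simple Lie superalgebra with nonzero odd part.

By Kac's classification [K], the latter are
$$A(m,n),\quad B(m,n),\quad C(n),\quad D(m,n),\quad D(2,1;a),\quad F(4),\quad G(3).$$
Among these, only the $B(0,p)$ have the property that twice every odd root is a root. So the $\mathfrak s_i$ with nonzero odd part are of types $B(0,p)$. The remaining $\mathfrak s_i$, together with $\mathfrak z$, form a reductive Lie algebra. ∎

## 5. A complement: the level

The proof did not use the hypothesis of nonzero level. Step 1 also implies that this hypothesis is automatic.

**Proposition 2.** *A $t$-quasi-integrable $\mathfrak L$-module, as defined in §1, has nonzero level.*

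*Proof.* Suppose that the level is zero. Let $\alpha\in S(t)$ be an even real root, and let $\lambda\in X$. By the root tables, $\pm\alpha+4n\eta$ are even real roots of $S(t)$ for all $n\in\mathbb Z$, so they and their negatives lie in $R^{ln}$.

For large $n$ their root vectors kill $M^\lambda$, by Step 1. Since $(\lambda,\eta)=0$, $\mathfrak{sl}_2$-theory shows that both numbers $\pm2(\lambda,\alpha)/(\alpha,\alpha)$ are nonnegative integers. So $(\lambda,\alpha)=0$ for all $\lambda\in X$, that is, $h_\alpha M=0$.

Take $\beta\in R^{in}\subseteq S(r)$. All $\epsilon_i+\delta_j$ are roots, and one of them, say $\gamma$, is orthogonal to neither $\alpha$ nor $\beta$. The annihilator of $M$ in $\mathfrak L$ is an ideal containing $h_\alpha$. It therefore contains $\mathfrak L^\gamma$, then $h_\gamma$, and then $\mathfrak L^\beta$. This contradicts $\beta\in R^{in}$. ∎

This proposition concerns $\mathfrak L$ itself and makes no claim about modules over the proper subalgebras studied in [DKY].
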